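\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\title{Sea flashes and the sensitivity of EUSO-SPB2 and POEMMA\\ to macroscopic dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Balloon and orbital fluorescence telescopes can search for macroscopic
dark matter (macros) through the light that macros make in air. Most of the time
these telescopes also look at the sea. We calculate the ultraviolet flash
produced by a macro in the top ten meters of water, starting from the entropy
generated by its bow shock and without assuming a luminous efficiency. At
$250~{\rm km/s}$ the flash lowers the threshold on the cross sectional area from
$5\times10^{-7}$ to $7\times10^{-9}~{\rm cm}^2$ for EUSO-SPB2, and from
$1.5\times10^{-5}$ to $5.5\times10^{-8}~{\rm cm}^2$ for POEMMA. POEMMA would then
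reach macros of nuclear density with masses of about 0.3 to 10~kg. These results
are analytic projections, not limits from data.
\end{abstract}

\section{Introduction}

Laboratory searches have not identified a dark matter (DM) particle. One possible
reason is that DM comes in bodies too heavy, and therefore too rare, to cross a
laboratory. Nuggets of strange quark matter~\cite{Witten} and of dark
quarks~\cite{Bai} are examples. Such a macro~\cite{Jacobs} is described by its
mass $M$ and its cross sectional area
\begin{equation}
\sigma=\pi r_0^2=2.4\times10^{-10}\left(\frac{M}{\rm g}\right)^{2/3}
\left(\frac{\rho_s}{\rho_m}\right)^{2/3}{\rm cm}^2 ,
\label{sigma}
\end{equation}
where $\rho_m$ is its density and $\rho_s=3.6\times10^{14}~{\rm g/cm^3}$ is that
of strange quark matter. The local DM density,
$\rho_{\rm DM}\simeq7\times10^{-25}~{\rm g/cm^3}$, amounts to a few grams per
${\rm km}^2$ per year at $v\simeq250~{\rm km/s}$. A search thus needs a natural
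target.

Optical searches from above have taken this target to be the atmosphere. Paul,
Reese, Anchordoqui and Olinto~\cite{Paul} used the plasma model of Sidhu et
al.~\cite{Sidhu} and found that the balloon mission EUSO-SPB2 would need
$\sigma\gtrsim5\times10^{-7}~{\rm cm}^2$, which confines it to
$\rho_m\lesssim10^{-5}\rho_s$. Anchordoqui et al.~\cite{Anch} extended the study
to the proposed POEMMA satellites. They concluded that a macro of nuclear density
is visible only for $M\gtrsim1.6\times10^7~{\rm g}$, that is
$\sigma\gtrsim1.5\times10^{-5}~{\rm cm}^2$. Macros that heavy are too rare for
the mission. They also noted that the black-body model of De R\'ujula and
Glashow~\cite{DRG} predicts 14 orders of magnitude more light at 1~g. That model
gives much lower nominal thresholds and underlies other nuclearite
searches~\cite{Pi}, but we show below that the hot column it requires does not
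form in air at the cross sections of interest.

In this communication we take the sea as the target. The idea that a macro
lights up water through a cylindrical shock is due to De R\'ujula and
Glashow~\cite{DRG}, and it has been used by underwater
telescopes~\cite{ANTARES}. Listening for macros in the ocean has also been
proposed~\cite{Cleaver}. To our knowledge, the flash seen from above the surface
has not been considered. We derive its brightness from shock physics and standard
plasma emissivities, choosing the fainter option wherever the dynamics is
uncertain.

Sec.~\ref{sec:2} collects the properties of the telescopes and of the sea. In
Sec.~\ref{sec:3} we calculate the flash and the resulting sensitivity. Our
conclusions are in Sec.~\ref{sec:4}.

\section{Generalities of nadir observations over the sea}
\label{sec:2}

The EUSO-SPB2 fluorescence telescope has a 1~m aperture, an optical throughput of
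0.45 and a photon counting efficiency of 0.33~\cite{SPB2}. Its effective area is
therefore ${\cal A}=0.117~{\rm m}^2$. The 2023 flight ended after 37~hr. To
compare with~\cite{Paul} we keep the planned 500 dark hours, which also serve as
a guide for the successor mission~\cite{PBR}. For POEMMA~\cite{POEMMA} we adopt
benchmark values: two telescopes with summed counts, each with a field-averaged
optical area of $4~{\rm m}^2$ and 25\% efficiency, observing for five years at an
18\% duty cycle. We count only cloud-free sea, assumed to make up a fraction $f$
of the observations. Table~\ref{tab:1} lists the inputs.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & EUSO-SPB2 & POEMMA\\
\hline
altitude $h$ (km) & 33 & 525\\
effective area ${\cal A}$ (${\rm m}^2$) & 0.117 & 2\\
pixel width & $0.23^\circ$ & $0.084^\circ$\\
footprint $A$ (${\rm km}^2$) & 36 & $1.2\times10^5$\\
dark time $t_{\rm obs}$ (hr) & 500 & 7900\\
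clear-sea fraction $f$ & 0.3 & 0.2\\
exposure ${\cal E}=fAt_{\rm obs}$ (${\rm km^2\,hr}$) & $5.4\times10^3$ & $1.9\times10^8$\\
\hline
background $B$ (counts) & 280 & 640\\
trigger excess $S_0$ (counts) & 180 & 265\\
required mean signal $S_{\min}$ (counts) & 225 & 330\\
\hline
\end{tabular}
\caption{Instrument parameters and detection thresholds.}
\label{tab:1}
\end{table}

We use the band 330--400~nm. A pixel covers at least 130~m of sea, so
forward-scattered light is not lost and the relevant attenuation is the diffuse
coefficient $K$. The clearest ocean has $K=0.039~{\rm m^{-1}}$ at 340~nm and
$0.021~{\rm m^{-1}}$ at 380~nm~\cite{Tedetti}. We adopt $K=0.1~{\rm m^{-1}}$, a
refractive index $n_r=1.34$, a surface transmission of 0.98 and a vertical
atmospheric transmission of 0.45.

We accept tracks inclined by $\theta\ge50^\circ$ from the vertical, and use only
the length $\ell=1/(K\cos50^\circ)=15.6~{\rm m}$ nearest the surface. After
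attenuation this is worth at least
\begin{equation}
\ell_{\rm eff}=(1-e^{-1})\,\ell=9.8~{\rm m}
\end{equation}
of unattenuated track. A macro with $v\ge250~{\rm km/s}$ crosses it within
$62~\mu{\rm s}$. The flash thus fits in the $134~\mu{\rm s}$ record of the
existing EUSO-SPB2 electronics~\cite{SPB2}, whereas the atmospheric search
requires millisecond bins~\cite{Paul}.

Consider a running sum over $62~\mu{\rm s}$ in each block of $2\times2$ pixels,
which we take to contain 90\% of the image. A night background of
$600~{\rm photons\ m^{-2}\,sr^{-1}\,ns^{-1}}$~\cite{Sidhu} gives the mean counts
$B$ in Table~\ref{tab:1}. The Poisson probability of an excess of at least $S_0$
obeys
\begin{equation}
P\le\exp\left[S_0-(B+S_0)\ln(1+S_0/B)\right].
\end{equation}
We choose $S_0$ so that $P<e^{-48}$. Testing every block once per microsecond
makes fewer than $4\times10^{18}$ trials, so either mission expects fewer than
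0.01 accidental triggers. Finally, we require a mean signal $S_{\min}$ that lies
two standard deviations above the trigger,
$S_{\min}-2\sqrt{B+S_{\min}}\simeq S_0$. This is considerably stricter than the
five standard deviation criterion of~\cite{Paul}.

\section{Macro's afterglow in water and sensitivity to the DM flux}
\label{sec:3}

A macro gives each oxygen or nitrogen atom that it strikes about 10~keV. Such an
atom stops after roughly $5~\mu{\rm g/cm^2}$~\cite{SRIM}. In air at altitude
$\zeta$ this is a distance $\lambda\simeq50~\mu{\rm m}\times e^{\zeta/8\,{\rm km}}$,
far larger than $r_0$. The energy loss is spread over that radius, and the mean
deposit per molecule of mass $m_{\rm air}$ is
\begin{equation}
\frac{\sigma\,m_{\rm air}v^2}{\pi\lambda^2}\simeq2~{\rm eV}
\left(\frac{\sigma}{10^{-8}~{\rm cm}^2}\right)e^{-\zeta/4\,{\rm km}} .
\label{air}
\end{equation}
With the specific heat used in~\cite{Paul}, reaching $10^4~{\rm K}$ takes 75~eV
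per molecule. For $\sigma\lesssim10^{-7}~{\rm cm}^2$, then, air does not form an
opaque ionized column, and the black-body model cannot be applied to it. In water
the same recoils stop within 50~nm, while $r_0=560~{\rm nm}$ at
$\sigma=10^{-8}~{\rm cm}^2$. The flow is hydrodynamic and the heat stays
concentrated.

We treat the sea as pure water of density $\rho=1~{\rm g/cm^3}$, with
$n_w=3.34\times10^{22}$ molecules per ${\rm cm}^3$, and first set
$v=250~{\rm km/s}$. A hypersonic sphere deposits an energy
$E=\frac12C_D\rho\sigma v^2$ per unit length, with $C_D\simeq0.9$~\cite{Anderson}.
For an adiabatic index $\gamma=1.4$, which we check below, the cylindrical blast
wave has radius $a$ given by $a^4=Et^2/(0.98\rho)$~\cite{Lin,Anderson}. At a
distance $z=vt$ behind the macro this is the paraboloid $a^2=2r_cz$, with
$r_c=0.6\,r_0$. Measured bow shocks are blunter near the nose, where
$r_c\simeq1.1\,r_0$~\cite{Billig}, so this shape underestimates the amount of hot
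water.

Water at a distance $a$ from the axis meets the shock at normal speed
$D=v\,r_c/(r_c^2+a^2)^{1/2}$. The number of molecules per unit length shocked
faster than $D$ is therefore
\begin{equation}
N(>D)=n_w\pi a^2=0.36\,n_w\sigma\left(\frac{v^2}{D^2}-1\right).
\label{ND}
\end{equation}
We keep three shells, with outer edges at $D=v/\sqrt2$, $v/2$ and $v/3$. They
contain $\mu_in_w\sigma$ molecules per unit length, with $\mu_i=0.36$, 0.72 and
1.80. To each shell we assign the entropy of its outer, coolest edge.

For a compression ratio $\kappa$, the jump conditions give the enthalpy per
molecule and the pressure behind the shock as
\begin{equation}
w_s=\tfrac12m_wD^2(1-\kappa^{-2}),\qquad p_s=\rho D^2(1-\kappa^{-1}),
\end{equation}
where $m_w$ is the molecular mass and $\frac12m_wv^2=5835~{\rm eV}$. A strong
ionizing shock has $\kappa\simeq4$--6. Entropy increases with enthalpy and
decreases with pressure, so we use $\kappa=4$ in $w_s$ and $\kappa=6$ in $p_s$.

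At fixed enthalpy and pressure the equilibrium composition maximizes the entropy.
Any trial composition therefore gives a low estimate. We take an ideal gas of
${\rm O}^{Z+}+2{\rm H}^++(Z+2)e^-$, which costs an energy $I_Z$ to make from the
liquid. With $k_B=1$, its temperature $T_s$, molecular density $n$ and entropy
per molecule $s$ follow from
\begin{equation}
w_s=I_Z+\tfrac52(Z+5)T_s,\qquad p_s=(Z+5)\,nT_s,\qquad
s=\sum_j\frac{n_j}{n}\left[\frac52+\ln\frac{\omega_j\,n^Q_j}{n_j}\right].
\label{sshock}
\end{equation}
Here $\omega_j$ is the statistical weight of species $j$, and
$n^Q_j=(m_jT/2\pi\hbar^2)^{3/2}$. For electrons, hydrogen and oxygen, $n^Q_j$
equals $3.02\times10^{21}$, $2.38\times10^{26}$ and $1.50\times10^{28}$ times
$(T/{\rm eV})^{3/2}~{\rm cm^{-3}}$. The results are in the upper part of
Table~\ref{tab:2}. The trial states have $n\simeq5n_w$, consistent with the
assumed compression. Electron degeneracy lowers $s$ by at most 0.5, while Coulomb
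correlations raise it. We adopt $s=81$, 71 and 60.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
shell & 1 & 2 & 3\\
\hline
$D$ (km/s) & 177 & 125 & 83\\
$\mu$ & 0.36 & 0.72 & 1.80\\
$w_s$ (eV) & 2735 & 1368 & 608\\
$p_s$ ($10^{13}~{\rm dyn/cm^2}$) & 26.0 & 13.0 & 5.79\\
$Z$, $\omega_{\rm O}$, $I_Z$ (eV) & 5, 2, 332 & 3, 6, 141 & 2, 9, 86\\
$T_s$ (eV) & 96 & 61 & 30\\
$s$ & 81.7 & 71.2 & 60.8\\
\hline
$T$ (eV) & 2.26 & 1.82 & 1.05\\
$x$ & 0.48 & 0.20 & 0.007\\
$w$ (eV) & 55 & 35 & 18\\
$pV$ (eV) & 10.0 & 6.5 & 3.2\\
$g$ ($10^{-5}$, cgs) & 7.8 & 2.3 & 0\\
\hline
\end{tabular}
\caption{The three shells just behind the shock (top) and after expanding to
30~MPa (bottom). Energies and entropies are per water molecule.}
\label{tab:2}
\end{table}

The shocked water then expands and opens a cavity of nearly uniform pressure $p$.
We count only the light emitted while $p$ falls from 100 to 10~MPa. In this
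window the gas is dilute enough to be ideal, but dense enough
($n_e\gtrsim10^{18}~{\rm cm^{-3}}$) for local thermal equilibrium. Hydrogen and
oxygen have almost the same ionization energy, $\chi=13.6~{\rm eV}$, and Saha
weights of 1 and $8/9$. We give them a common ionized fraction $x$, so that
\begin{align}
\frac{x^2}{1-x^2}&=\frac{n^Q_eT}{p}\,e^{-\chi/T},\qquad pV=3(1+x)T,
\label{saha}\\
s&=3\left[\frac52(1+x)+\frac{x\chi}{T}\right]
+2\ln\frac{2n^Q_{\rm H}}{n_{\rm H}}+\ln\frac{9n^Q_{\rm O}}{n_{\rm O}} .
\label{slow}
\end{align}
Here $V$ is the volume per original molecule, and the neutral densities are
$n_{\rm H}=2n_{\rm O}=2(1-x)/V$. Both (\ref{sshock}) and (\ref{slow}) keep only
ground terms. Excited levels would add about 2 to the former and less than 1.5 to
the latter, so their omission errs toward a cooler gas.

Solving (\ref{saha}) and (\ref{slow}) at the adopted entropies and $p=30~{\rm MPa}$
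gives the lower part of Table~\ref{tab:2}. The enthalpy there is
$w=10~{\rm eV}+\frac52pV+3x\chi$. For all three shells
$\ln(w_s/w)/\ln(p_s/p)$ lies between 0.28 and 0.29. This agrees with
$(\gamma-1)/\gamma=2/7$ and supports the value of $\gamma$ used in (\ref{ND}).

For the emission we keep only free-free transitions and the Balmer recombination
continuum of hydrogen, which supplies $2/3$ of the ions. The Balmer edge is at
$\epsilon_B=3.40~{\rm eV}$, and we take Gaunt factors of 1 and 0.87 for the two
processes. The number of photons emitted per unit volume, time and solid angle is
then~\cite{ZR}, in cgs units,
\begin{align}
j&=8.2\times10^{-13}\,n_e^2\,(T/{\rm K})^{-1/2}\,\Phi ,\label{j}\\
\Phi&=\int_{3.10\,{\rm eV}}^{3.76\,{\rm eV}}\frac{d\epsilon}{\epsilon}\,e^{-\epsilon/T}
\left[1+\frac23\,(0.87)\,\frac{\epsilon_B}{T}\,e^{\epsilon_B/T}\,
\Theta(\epsilon-\epsilon_B)\right].
\end{align}
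Convexity of the exponential gives
$\Phi\ge0.192\,e^{-3.42/T}+0.197\,e^{-0.18/T}/T$, with $T$ in eV. This exceeds
0.12 for all $T\ge1~{\rm eV}$. Since $n_e=3x/V$, each original molecule radiates
at a rate of at least $g\,p$ per unit solid angle, where
\begin{equation}
g=1.7\times10^{-3}\,\frac{x^2}{(1+x)\,(T/{\rm eV})^{3/2}}~
{\rm s^{-1}\,sr^{-1}\,(dyn/cm^2)^{-1}} .
\label{g}
\end{equation}
At 30~MPa, $g$ grows with $T$ up to the entry for shell 1 and stays above that
entry until $T\simeq4.8~{\rm eV}$. The water on the axis is at 3--4~eV. Using the
outer edge of each shell thus underestimates its emission.

The total emission is set by $\int p\,dt$, which we bound by energy conservation.
Let the cavity have radius $R$ and area $\Sigma=\pi R^2$. If its wall is
subsonic, the surrounding liquid has kinetic energy
$\pi\rho R^2\dot R^2\ln(R_{\rm out}/R)$, where $R_{\rm out}$ is the reach of the
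disturbance and the logarithm is at least of order one. If the wall is
supersonic, it sweeps up a mass $\pi\rho R^2$ and gives it equal kinetic and
thermal energies. In both regimes
$\pi\rho R^2\dot R^2\lesssim E\le\frac12\rho\sigma v^2$, and so
\begin{equation}
\dot\Sigma\lesssim v\sqrt{2\pi\sigma}\, .
\label{rate}
\end{equation}
The cavity grows at least as fast as the three shells inside it. Their adiabatic
index does not exceed $5/3$, hence
$p\,d\Sigma\ge\frac35\,n_w\sigma\sum_i\mu_i(pV)_i\,|d\ln p|$. Dividing by
(\ref{rate}) bounds $p\,dt$. The number of photons emitted per unit track length
and solid angle is then
\begin{equation}
J=n_w\sigma\int\sum_i\mu_ig_i\;p\,dt\;\gtrsim\;
\frac{3\,(n_w\sigma)^2}{5\,v\sqrt{2\pi\sigma}}
\int\Big(\sum_i\mu_ig_i\Big)\Big(\sum_i\mu_i(pV)_i\Big)\,d\ln p .
\label{Jint}
\end{equation}
The integrand varies roughly as $p^{1/2}$. We evaluate it at 30~MPa and multiply
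by $\ln10$, which slightly underestimates the integral. Table~\ref{tab:2} gives
$\sum\mu_ig_i=4.5\times10^{-5}$ and $\sum\mu_i(pV)_i=14~{\rm eV}$.

For a faster macro we keep the shells at the same values of $D$ and discard water
with $D>250~{\rm km/s}$. By (\ref{ND}), every $\mu_i$ then scales as $v^2$. Thus,
for $v\ge250~{\rm km/s}$,
\begin{equation}
J\gtrsim2.4\times10^{10}\,\xi^{3/2}~{\rm cm^{-1}\,sr^{-1}},\qquad
\xi\equiv\frac{\sigma}{10^{-8}~{\rm cm}^2}\left(\frac{v}{250~{\rm km/s}}\right)^2 .
\label{J}
\end{equation}

Equation (\ref{J}) assumes that the shells keep their heat. Just behind the
shock, the black-body flux at $T_s$ is at most about 3\% of the enthalpy flux
$\rho D^3/2$. Later losses are larger, and we estimate them at $\xi=0.7$, the
smallest value we shall use. At 100~MPa, shells 1 and 2 have a radius of
$12~\mu{\rm m}$ and an edge temperature of 2.3~eV. Apart from dissociation
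energy, they hold $1.7\times10^4~{\rm erg/cm}$. With a Spitzer conductivity
$k\simeq10~{\rm W\,m^{-1}K^{-1}}$, conduction removes about
$2\pi kT\simeq1.6\times10^{11}~{\rm erg\,cm^{-1}s^{-1}}$. Black-body emission at
the edge temperature would remove another
$2\times10^{11}~{\rm erg\,cm^{-1}s^{-1}}$. Half of the heat therefore survives
for at least about 20~ns, and losing that half lowers $g$ by a factor of about 5.

If the cavity expands as fast as (\ref{rate}) allows, it crosses the whole window
in less than 10~ns and little heat is lost. If it needs 20~ns to reach 100~MPa,
then $\int p\,dt$ is of order $20~{\rm dyn\,s\,cm^{-2}}$. This is about 15 times
the $1.4~{\rm dyn\,s\,cm^{-2}}$ credited in (\ref{Jint}), which outweighs the
cooling. The margin does not shrink at larger $\xi$. This order-of-magnitude
check is the least secure step of the calculation.

Next we follow the light out of the cavity. A ray at an angle $\alpha$ to the
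track enters the liquid at an angle $\alpha'$, with
$\cos\alpha=n_r\cos\alpha'$. The light in the water is therefore confined to
$\alpha'>42^\circ$, where its intensity is $n_rJ$. This is the reason for the cut
on $\theta$. The cut also limits the path through the gas to
$1/\sin\alpha\le2$ times its transverse length.

Kirchhoff's law applied to (\ref{j}) gives an absorption coefficient of at most
$7~{\rm cm^{-1}}$ at 30~MPa. We raise this to $20~{\rm cm^{-1}}$ to allow for the
omitted continua. The three shells fill a radius of $50\,r_0$, which we raise to
$70\,r_0$. Repeating the estimate at other pressures gives an optical depth
\begin{equation}
\tau\simeq0.16\,\xi^{1/2}\,(p/30~{\rm MPa}).
\end{equation}
The surrounding steam has a column of at most about $10^{19}~{\rm cm^{-2}}$ for
$\xi\le10$, and we treat it as transparent in this band. Averaging $e^{-\tau}$
with the weight in (\ref{Jint}) gives an escape probability of at least about
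$1/2$ for $\xi\le10$, and we use $1/2$. Larger macros remain above threshold.
Even at $\xi=1500$, the lowest pressures in the window have $\tau\le3$ and supply
over ten times the required signal.

Refraction at the sea surface dilutes the intensity by $n_r^2$. Collecting the
factors from Sec.~\ref{sec:2}, the mean number of counts is
\begin{equation}
S=\frac12\,J\,\ell_{\rm eff}\,\frac{0.98}{n_r}\,(0.45)(0.9)\,\frac{\cal A}{h^2}
\simeq\xi^{3/2}\times
\begin{cases}370&\text{EUSO-SPB2},\\ 25&\text{POEMMA}.\end{cases}
\label{S}
\end{equation}
Requiring $S\ge S_{\min}$ gives our main result. A macro with
$v\ge250~{\rm km/s}$ is visible if
\begin{equation}
\sigma\gtrsim\sigma_0\left(\frac{250~{\rm km/s}}{v}\right)^2,\qquad
\sigma_0=\begin{cases}7\times10^{-9}~{\rm cm}^2&\text{EUSO-SPB2},\\
5.5\times10^{-8}~{\rm cm}^2&\text{POEMMA}.\end{cases}
\label{main}
\end{equation}
These thresholds lie below those of~\cite{Paul} and~\cite{Anch} by factors of 70
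and 270. With the five standard deviation criterion of~\cite{Paul}, the balloon
threshold is $4\times10^{-9}~{\rm cm}^2$.

The thresholds scale as $J^{-2/3}$ and roughly as $K^{1/3}$. If (\ref{J}) were
ten times too large, gains of about 15 and 50 would remain. Our yield is in fact
well below the one in common use. The efficiency $3\times10^{-5}$ adopted for
water in~\cite{DRG,ANTARES}, with a third of the photons in our band, corresponds
to $J\simeq10^{12}\,\xi~{\rm cm^{-1}\,sr^{-1}}$. It would give
$\sigma_0\simeq10^{-10}$ and $2\times10^{-9}~{\rm cm}^2$. We do not rely on those
values.

We now count events, assuming that macros make up all of the DM. Averaged over
the orientation of the surface, the expected number is
\begin{equation}
{\cal N}=\nu\,\frac{\rho_{\rm DM}}{M}\,{\cal E}\,\frac{\cos^250^\circ}{4}\,\bar v ,
\qquad \bar v=\int_{v_{\min}}^\infty v\,F(v)\,dv .
\label{N}
\end{equation}
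Here $F$ is the speed distribution and
$v_{\min}=250~{\rm km/s}\times\max[1,(\sigma_0/\sigma)^{1/2}]$. Downward macros
alone give $\nu=1$, and their slowing in air and water is small for
$\sigma/M\lesssim10^{-5}~{\rm cm^2/g}$. For
$\sigma/M\lesssim10^{-11}~{\rm cm^2/g}$ upward macros also cross the Earth
freely, and $\nu=2$. We take the standard halo model with the parameters
of~\cite{Picker}: a most probable speed of 222~km/s, an Earth speed of 232~km/s
and an escape speed of 503~km/s. A null result excludes ${\cal N}\ge2.44$ at
90\% CL~\cite{FC}. Table~\ref{tab:3} gives the resulting reach of POEMMA.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
$v_{\min}$ (km/s) & 250 & 400 & 500 & 600\\
$\bar v$ (km/s) & 278 & 138 & 54 & 12\\
\hline
$\sigma$ ($10^{-8}~{\rm cm}^2$) & 5.5 & 2.1 & 1.4 & 0.95\\
largest $M$ probed, $\nu=1$ (kg) & 5.6 & 2.8 & 1.1 & 0.24\\
$M$ at nuclear density (kg) & 3.5 & 0.85 & 0.43 & 0.25\\
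\hline
\end{tabular}
\caption{Projected 90\% CL reach of POEMMA. Nuclear density is probed wherever
the last row does not exceed the row above it.}
\label{tab:3}
\end{table}

The last two rows cross near 0.25~kg. At the heavy end $\nu=2$ applies and the
reach doubles. POEMMA would therefore test macros with $\rho_m=\rho_s$ for
\begin{equation}
0.3~{\rm kg}\lesssim M\lesssim10~{\rm kg}.
\label{window}
\end{equation}

For the balloon, (\ref{N}) gives $M\lesssim0.15~{\rm g}$ at $\sigma\ge\sigma_0$.
By (\ref{sigma}) this reaches $\rho_m\simeq10^{-3}\rho_s$, about a hundred times
the density reached in~\cite{Paul}. The mass reach is below the 3~g quoted there.
A factor of 4 comes from the projection of an isotropic flux, which that estimate
omits, and the rest mainly from our cuts on clouds and inclination. At
$45^\circ$~S the halo wind arrives from below the horizon, which further lowers
the downward flux in both channels. The two channels can be run together.

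Part of this territory is not covered by existing limits. Ancient mica was long
taken to exclude $M\lesssim55~{\rm g}$~\cite{Jacobs}, which is below
(\ref{window}). Moreover, recent work~\cite{Mica,Picker} finds that the mica
search would have discarded as damage any track with
$v>1.4\times10^4~{\rm km/s}\times(1~{\rm nm}/r_0)$. At
$\sigma=10^{-8}~{\rm cm}^2$ this removes everything faster than 25~km/s. Fireball
and radar limits~\cite{Bolide,Radar} apply at larger $\sigma/M$ than
(\ref{window}). The closest constraint is the absence of unexplained human
injuries~\cite{Injury}, which extends to 50~kg. It requires 100~J in 10~cm of
tissue, that is
$\sigma\gtrsim1.6\times10^{-7}~{\rm cm}^2\times(250~{\rm km/s}/v)^2$. It overlaps
the heavier part of (\ref{window}), but the thresholds (\ref{main}) are lower by
factors of about 20 for the balloon and 3 for POEMMA.

\section{Conclusions}
\label{sec:4}

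A macro too small to heat a column of air to ionization still leaves a column of
plasma in water. The afterglow of that plasma reaches a nadir telescope as a
flash lasting some tens of microseconds. It lowers the cross section thresholds
of EUSO-SPB2 and POEMMA by factors of about 70 and 270, and it brings macros of
nuclear density within the exposure of POEMMA.

The light yield is a conservative analytic estimate, not a mathematical bound. It
should be tested with a radiation-hydrodynamic calculation that includes heat
transport and dissolved salts. The mass reach assumes that lightning, artificial
lights and detector artifacts can be rejected by pulse shape and, for POEMMA, by
coincidence between the two satellites. We have not evaluated that rejection, and
any surviving candidates would reduce the reach accordingly. A running-sum trigger
on the next balloon flight would measure these backgrounds.

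\end{document}
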